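\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}

\begin{document}
\title{\bf Compactness and blow-up at arbitrary mass for critical Dirac equations on $\mathbb S^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider solutions of $D_{g_0}\psi_i=H_i|\psi_i|^{\frac2{n-1}}\psi_i$ on $\Sn$, $n\ge3$, where $H_i\to H>0$ in $C^2$ and the critical mass is bounded by an arbitrary constant. For $n\ge6$ we determine the least mass that can concentrate at a local extremum of $H$. It is the mass of one ground-state bubble if the Hessian vanishes, and of two if the Hessian is singular but nonzero. At a nondegenerate extremum no blow-up is possible. The last statement is false for $n=3,4,5$.

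This yields a compactness criterion at every mass level for $n\ge6$, and below twice the first threshold for all $n\ge3$. It contains the first-threshold theorem of Li and Tang. We also show that, in every dimension $n\ge3$, blow-up with bounded mass can occur at a saddle of a Morse function whose Laplacian vanishes at no critical point.
\end{abstract}

\section{Introduction}
Let $D_{g_0}$ be the Dirac operator of the round sphere $(\Sn,g_0)$, $n\ge3$, and let $H$ be a positive function on $\Sn$. This paper concerns a priori bounds for weak solutions $\psi\in H^{1/2}(\Sn,\Sigma\Sn)$ of
\begin{equation}\label{eq:main}
D_{g_0}\psi=H|\psi|^{q-2}\psi,\qquad q=2^*=\frac{2n}{n-1}.
\end{equation}
We call $\int|\psi|^q$ the \emph{mass} of $\psi$, and set $E_0=(n/2)^n|\Sn|$ and $H_{\max}=\max H$.

For $H\equiv1$, \eqref{eq:main} is the spinorial Yamabe equation \cite{A}. Its nonzero solutions have mass at least $E_0$. Those of mass $E_0$, the ground states, were classified by Borrelli, Malchiodi and Wu \cite{BMW}. Solutions of larger mass have not been classified; Xu \cite{X} proved that there is a gap above $E_0$. For variable $H$, Ammann, Humbert and Ould Ahmedou \cite{AHO} found a Pohozaev-type obstruction. Loss of compactness through bubbles was described by Isobe \cite{I11} and by Chen, Chen and Zhu \cite{CCZ}. Noncompact families were constructed by Isobe, Sire and Xu \cite{ISX} and, for smooth non-round metrics, by Wei and Xu \cite{WX}.

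The closest earlier work is that of Li and Tang \cite{LT}. They showed that blow-up at the first threshold $E_0H_{\max}^{-n}$ takes place at a global maximum of $H$, where the Hessian vanishes if the coefficients converge in $C^2$. They deduced an $L^\infty$ bound for masses up to $E_0H_{\max}^{-n}+\eps$, with an unspecified $\eps>0$, when $\Delta_{g_0}H<0$ at all global maxima. They proposed the study of higher levels, where bubbles may interact. Xu \cite{X} then obtained compactness in a window inside his energy gap, and showed that $C^2$ convergence cannot be replaced by $C^{1,\alpha}$ convergence. In both compactness results the only possible profile is a single ground state. Here the mass bound is arbitrary.

\begin{defn}[Admissible sequence]
Let $H\in C^2(\Sn)$ be positive. A sequence $\{\psi_i\}$ is admissible for $H$ if
\[
D_{g_0}\psi_i=H_i|\psi_i|^{q-2}\psi_i,\qquad H_i\to H\ \text{in }C^2(\Sn),\qquad \sup_i\int_{\Sn}|\psi_i|^q<\infty .
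\]
\end{defn}

We always pass to a subsequence for which $\psi_i\rightharpoonup\psi_\infty$ and
\begin{equation}\label{eq:meas}
|\psi_i|^qdv_{g_0}\rightharpoonup|\psi_\infty|^qdv_{g_0}+\sum_{p\in S}\nu(p)E_0H(p)^{-n}\delta_p,\qquad \nu(p)\ge1,
\end{equation}
where $S$ is the finite set of blow-up points; see Section~\ref{sec:pre}. We call the real number $\nu(p)$ the \emph{multiplicity} of $p$. Our first result is an obstruction at blow-up points.

\begin{thm}\label{thm:obs}
Let $n\ge3$ and let $\{\psi_i\}$ be admissible for $H$, with $S\ne\varnothing$. Then $\nabla H=0$ on $S$. Consider the following property of a point $p\in S$.
\begin{enumerate}
\item[\rm(P)] There is a positive semidefinite matrix $M\ne0$ with $\tr(M\Hess H(p))=0$, which is positive definite if $\nu(p)<2$ and a multiple of the identity if $\nu(p)=1$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[\rm(i)] If $n\ge6$, every point of $S$ has property {\rm(P)}.
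\item[\rm(ii)] If $\psi_\infty=0$, and either $n\ge4$ or $S$ is a single point, then some point of $S$ has property {\rm(P)}.
\end{enumerate}
\end{thm}

This leads to the following compactness theorem.

\begin{thm}\label{thm:comp}
Let $n\ge3$, let $H\in C^2(\Sn)$ be positive, and let $\Lambda>0$. If $n\le5$, assume that $\Lambda<2E_0H_{\max}^{-n}$. Suppose that each critical point $p$ of $H$ satisfies one of the following conditions:
\begin{enumerate}
\item[\rm(a)] $\Hess H(p)$ is positive or negative definite;
\item[\rm(b)] $\Hess H(p)$ is semidefinite and nonzero, and $\Lambda<2E_0H(p)^{-n}$;
\item[\rm(c)] $\Delta_{g_0}H(p)\ne0$ and $\Lambda\le E_0H(p)^{-n}$;
\item[\rm(d)] $\Lambda<E_0H(p)^{-n}$.
\end{enumerate}
Then there are $\eps,\delta,C>0$ such that $\|\psi\|_{L^\infty(\Sn)}\le C$ whenever
\[
D_{g_0}\psi=\widehat H|\psi|^{q-2}\psi,\qquad\|\widehat H-H\|_{C^2(\Sn)}<\delta,\qquad\int_{\Sn}|\psi|^q\le\Lambda+\eps .
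\]
\end{thm}

Theorem 1.3 of \cite{LT} is the case $\Lambda=E_0H_{\max}^{-n}$, where (c) and (d) suffice. If $n\ge6$ and $H$ is a Morse function with highest saddle value $H_*$, the theorem applies to all $\Lambda<E_0H_*^{-n}$. This can be an arbitrarily large multiple of the first threshold. If there is no saddle, it applies to every $\Lambda$.

The remaining results concern sharpness. First, the levels in (b) and (d) are optimal for each individual $H$.

\begin{thm}\label{thm:sharp}
Let $p$ be a critical point of a positive function $H\in C^2(\Sn)$. There is an admissible sequence for $H$ with $\psi_\infty=0$, $S=\{p\}$ and $\nu(p)=k$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $k=1$, $n\ge3$ and $\Delta_{g_0}H(p)=0$;
\item[\rm(ii)] $k=2$, $n\ge4$ and $\Hess H(p)$ is singular.
\end{enumerate}
\end{thm}

Theorems \ref{thm:obs} and \ref{thm:sharp} give a complete answer at a local maximum or minimum $p$ when $n\ge6$. Taking the infimum over all admissible sequences that blow up at $p$, with $\inf\varnothing=\infty$, we have
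\[
\inf\nu(p)=\begin{cases}1&\text{if }\Hess H(p)=0,\\ 2&\text{if $\Hess H(p)$ is singular and nonzero},\\ \infty&\text{if $\Hess H(p)$ is nondegenerate}.\end{cases}
\]
Moreover, the condition on critical points in Theorem~\ref{thm:comp} is necessary as well as sufficient when all of them have semidefinite Hessian. This is the case for every function of $x_{n+1}$ alone.

In the prescribed scalar curvature problem, a standard hypothesis is that the coefficient is a Morse function whose Laplacian vanishes at no critical point; see \cite{MM} and the references there. One would like this hypothesis to give compactness for \eqref{eq:main} at every mass level. It does not.

\begin{thm}\label{thm:saddle}
Let $n\ge3$, $p=(0,\dots,0,1)\in\Sn\subset\R^{n+1}$, $a_j=1+j/n^2$, and
\[
H_t(x)=\Big(1+\sum_{j=3}^na_jx_j^2-t(1-x_{n+1})\Big)^{-\frac{n+1}{n-1}}.
\]
For small $t>0$, $H_t$ is a Morse function whose Laplacian vanishes at no critical point, and $p$ is a saddle. There are arbitrarily small $t>0$ for which $H_t$ has an admissible sequence, with coefficients $H_{t_i}$ and $t_i\to t$, such that $\psi_\infty=0$ and $S=\{p\}$.
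\end{thm}

Finally, the range of dimensions in Theorem~\ref{thm:obs}(i) is optimal.

\begin{thm}\label{thm:low}
For $n=3,4,5$ there are a smooth $H>0$ and an admissible sequence that blows up at a nondegenerate local maximum of $H$. For $n=3$, Theorem~\ref{thm:comp} becomes false if $\Lambda=2E_0H_{\max}^{-n}$ is allowed.
\end{thm}

The coefficients vary with $i$ in all these examples, as Theorem~\ref{thm:comp} permits. We do not decide whether a generic $H$ with saddles gives compactness at all levels. Nor do we decide whether the bound on $\Lambda$ in Theorem~\ref{thm:comp} is needed for $n=4,5$.

Solutions of \eqref{eq:main} resemble sign-changing solutions of scalar critical equations. For those, bounded-energy compactness in high dimensions was proved by Devillanova and Solimini \cite{DS} and by Premoselli and V\'etois \cite{PV}. Blow-up conditions depending on the shape of the bubble were found by Premoselli and Robert \cite{PR}. From \cite{DS} we take the idea of applying the Pohozaev identity at the square root of the concentration scale. We treat all the bubbles at a point together, as one measure, and $M$ is its covariance matrix. No classification of excited bubbles is needed.

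Theorem~\ref{thm:sharp} is proved by a Lyapunov--Schmidt reduction. Its one-bubble case follows the method of \cite{I13,ISX}. For Theorem~\ref{thm:saddle} we minimize among spinors with large angular momentum, and show by a second variation argument that the mass of a minimizer lies near a plane. A penalty term then forces concentration, and its derivative selects $t$. The use of symmetry to produce excited solutions goes back to Ding \cite{D}, and the penalty is in the spirit of the selection principle of \cite{CL}. Theorem~\ref{thm:low} is proved by shooting in the radial system studied in \cite{BF,MSX}.

Section~\ref{sec:pre} lists the known facts we use, and Section~\ref{sec:blow} contains the blow-up analysis. Theorems \ref{thm:obs} and \ref{thm:comp} are proved in Section~\ref{sec:obs}. Sections \ref{sec:LS}--\ref{sec:ode} contain the three constructions.

\section{Preliminaries}\label{sec:pre}
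\subsection{Notation and conformal covariance}
Set $m=\frac{n-1}2$, $q'=\frac{2n}{n+1}$ and $f(a)=|a|^{q-2}a$. Then $2<q\le3$, $mq=n$ and $m(q-1)=m+1=n/q'$. A dot denotes Clifford multiplication, $(\cdot,\cdot)$ is the real part of the Hermitian product of spinors, and $\langle\cdot,\cdot\rangle$ is the Euclidean product of vectors.

Let $\pi_p$ be the stereographic projection with $\pi_p(p)=0$. We write $H$ also for $H\circ\pi_p^{-1}$, so that $\nabla^2H(0)=4\Hess H(p)$ if $p$ is critical. Solutions $\psi$ of \eqref{eq:main} correspond bijectively to solutions $\varphi\in L^q(\R^n)$ of
\begin{equation}\label{eq:flat}
D\varphi=Hf(\varphi),
\end{equation}
where $D$ is the Euclidean Dirac operator and $|\varphi|=(\frac2{1+|y|^2})^m|\psi|\circ\pi_p^{-1}$; see \cite{A,I11}. The correspondence preserves the mass of every set. The Green kernels of $D$ and $D_{g_0}$ are bounded by $C\operatorname{dist}^{1-n}$.

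\subsection{Regularity and the Pohozaev identity}
There is $\eps_0>0$, depending on $n$ and $\sup H$, such that solutions of \eqref{eq:flat} satisfy
\begin{equation}\label{eq:eps}
\int_{B_{2r}(y)}|\varphi|^q\le\eps_0\quad\Longrightarrow\quad\sup_{B_r(y)}|\varphi|\le Cr^{-m}\|\varphi\|_{L^q(B_{2r}(y))};
\end{equation}
see \cite[Corollary 3.1]{LT}. For $H\in C^1$, solutions belong to $W^{2,s}_{\rm loc}$ for all $s<\infty$. If $r^m|\varphi|$ and $r|\nabla H|$ are bounded on $B_r(y)$, interior estimates give $r|\nabla\varphi(y)|\le C\sup_{B_r(y)}|\varphi|$.

Let $B$ be a ball with outer normal $\mathbf n$, and let $X=e_j$ or $X=y-b$ with $b\in\R^n$. The Pohozaev identity \cite{AHO}, in the form used in \cite[Section 6.3]{LT}, reads
\begin{equation}\label{eq:poh}
\frac{n-1}n\int_B\langle X,\nabla H\rangle|\varphi|^q=\int_{\partial B}\Big((\mathbf n\cdot\nabla_X\varphi,\varphi)-\frac1n\langle X,\mathbf n\rangle H|\varphi|^q\Big).
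\end{equation}

\subsection{Ground states and the compactness alternative}\label{sub:alt}
The sharp inequality $E_0^{1/n}\int(D_{g_0}\psi,\psi)\le\|D_{g_0}\psi\|_{q'}^2$ (see \cite{A,WZ}) shows that a nonzero solution of \eqref{eq:main} has mass at least $E_0H_{\max}^{-n}$. By \cite{BMW}, the solutions of $DU=f(U)$ on $\R^n$ with mass $E_0$ are
\[
U_{\xi,s,\gamma}(y)=s^{-m}U_\gamma\Big(\frac{y-\xi}s\Big),\qquad U_\gamma(z)=\frac{n^m(1-z)\cdot\gamma}{(1+|z|^2)^{n/2}},
\]
where $\xi\in\R^n$, $s>0$, and $\gamma$ lies in the sphere $\Sigma_1$ of unit spinors. They are nondegenerate: the kernel of $D-f'(U)$ in $\dot H^{1/2}(\R^n)$ is the tangent space to this family \cite[Proposition 5.1]{I13}.

Suppose that $\varphi_i$ solve \eqref{eq:flat} on an open set, with bounded mass and with coefficients converging in $C^1_{\rm loc}$ to $H>0$. By \eqref{eq:eps}, a subsequence converges in $C^1_{\rm loc}$ outside a finite set $S$. The limit $\varphi_\infty$ is a solution across $S$, because $f(\varphi_i)\rightharpoonup f(\varphi_\infty)$ in $L^{q'}$. At each $p\in S$, rescaling at a maximum of $|\varphi_i|$ produces a nonzero entire solution with coefficient $H(p)$; see \cite[Section 3]{LT}. Hence the limit of $|\varphi_i|^qdy$ is $|\varphi_\infty|^qdy$ plus an atom of mass at least $E_0H(p)^{-n}$ at each $p\in S$. In particular, \eqref{eq:meas} holds.

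\section{Blow-up analysis at arbitrary mass}\label{sec:blow}
Let $\{\psi_i\}$ be admissible with $S\ne\varnothing$, and set $\theta=1/10$. All statements are for large $i$.

\subsection{Decay outside the concentration radius}
Fix $0<\eps_1<\min\{\eps_0,\frac12E_0H_{\max}^{-n}\}$, small enough for Lemma~\ref{lem:decay}; its choice depends only on $n$ and $H_{\max}$. Choose $\delta\in(0,1)$ so that the sets $\pi_p^{-1}(B_{4\delta})$, $p\in S$, are disjoint and $\psi_\infty$ has mass less than $\eps_1$ on each. Let $\sigma_i$ be the supremum of $|\psi_i|$ outside $\bigcup_{p\in S}\pi_p^{-1}(B_{\delta/4})$. The sequence $\sigma_i$ is bounded, and it tends to zero if $\psi_\infty=0$.

In the chart at $p\in S$, define the \emph{concentration radius}
\[
\rho_i=\rho_i(p)=\min\Big\{\rho\ge0:\ \int_{B_{3\delta}\setminus B_\rho(y)}|\varphi_i|^q\le\eps_1\ \text{ for some }y\in\R^n\Big\},
\]
and let $y_i$ be a corresponding center. By \eqref{eq:meas}, $0<\rho_i\to0$ and $y_i\to0$.

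\begin{lem}\label{lem:decay}
For $2\rho_i\le|y|\le\delta$,
\[
|\varphi_i(y_i+y)|\le Cw_i(y),\qquad w_i(y):=\rho_i^{m-\theta}|y|^{\theta-2m}+\sigma_i|y|^{-\theta}.
\]
If $\psi_\infty=0$, then $\sigma_i\le C\bar\rho_i^{\,m}$, where $\bar\rho_i=\max_{p\in S}\rho_i(p)$.
\end{lem}

\begin{proof}
Move $y_i$ to the origin and drop the index $i$. For $2\rho\le|z|\le\delta$, the mass in $B_{|z|/2}(z)$ is at most $\eps_1$. By \eqref{eq:eps},
\begin{equation}\label{eq:neck}
|\varphi(z)|^{q-2}\le C_0\eps_1^{1/n}|z|^{-1}.
\end{equation}
Here $C_0$ denotes constants depending only on $n$ and $H_{\max}$. H\"older's inequality gives $\int_{B_{2\rho}}|\varphi|^{q-1}\le C\rho^m$. Apply the Green representation to $\chi\varphi$, where $\chi\in C_c^\infty(B_\delta;[0,1])$ equals $1$ on $B_{3\delta/4}$. For $4\rho\le|y|\le\delta/2$ we obtain
\[
|\varphi(y)|\le C\rho^m|y|^{-2m}+C\sigma+C_0\eps_1^{1/n}\int_{2\rho<|z|<\delta}\frac{|\varphi(z)|}{|y-z|^{n-1}|z|}\,dz .
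\]
By scaling, $\int_{\R^n}|y-z|^{1-n}|z|^{-1-a}dz=C_a|y|^{-a}$ with $C_a<\infty$ for $0<a<2m$. We use this with $a=\theta$ and $a=2m-\theta$. If $L$ is the maximum of $|\varphi|/w$ on $2\rho\le|y|\le\delta$, it follows that $|\varphi|\le(C+C_0\eps_1^{1/n}L)w$ for $4\rho\le|y|\le\delta/2$. On the two remaining annuli $|\varphi|\le Cw$, by \eqref{eq:neck} and the definition of $\sigma$. Hence $L\le2C$ once $C_0\eps_1^{1/n}\le1/2$.

Now let $\psi_\infty=0$. Since $\theta(q-1)<1$, the first estimate gives
\[
\int_{B_{\delta/8}(y_i)}|\varphi_i|^{q-1}\le C(\bar\rho_i^{\,m}+\sigma_i^{q-1})
\]
at each point of $S$. It also bounds $|\psi_i|^{q-1}$ pointwise by the same quantity outside these balls. The Green representation on $\Sn$ therefore yields $\sigma_i\le C(\bar\rho_i^{\,m}+\sigma_i^{q-1})$. The last term is absorbed, because $\sigma_i\to0$ and $q>2$.
\end{proof}

\subsection{Blow-up rescaling}
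In case (i) of Theorem~\ref{thm:obs}, take any $p\in S$ and set $r_i=\rho_i^{1/2}$. In case (ii), pass to a subsequence, take $p$ with $\rho_i(p)=\bar\rho_i$, and set $r_i=\rho_i^\theta$. In both cases Lemma~\ref{lem:decay} gives
\begin{equation}\label{eq:decay}
|\varphi_i(y_i+y)|\le C\rho_i^{m-\theta}|y|^{\theta-2m},\qquad2\rho_i\le|y|\le2r_i .
\end{equation}
If $\psi_\infty=0$ and $S=\{p\}$, this holds for all $|y|\ge2\rho_i$, since $|\varphi_i(y_i+y)|\le C\sigma_i|y|^{-2m}$ for $|y|\ge\delta$. Define
\[
\Phi_i(z)=\rho_i^m\varphi_i(y_i+\rho_iz),\qquad\mu_i=|\Phi_i|^q\,\mathbf 1_{\{|z|<r_i/\rho_i\}}\,dz .
\]

\begin{prop}\label{prop:mu}
Along a subsequence, $\mu_i$ converges weakly, together with its moments of order at most two, to a measure $\mu$ of total mass $\nu(p)E_0H(p)^{-n}$. The measure $\mu$ is the sum of an absolutely continuous part and finitely many atoms, and is not supported at a single point. Let $\bar z$ be its barycenter and
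\[
M=\int(z-\bar z)\otimes(z-\bar z)\,d\mu .
\]
Then $M\ge0$ and $M\neq0$. Moreover, $M$ is positive definite if $\nu(p)<2$, and a multiple of the identity if $\nu(p)=1$.
\end{prop}

\begin{proof}
By \eqref{eq:decay}, the density of $\mu_i$ is at most $C|z|^{q\theta-2n}$ for $|z|\ge2$. Since $2n-q\theta>n+2$, the asserted convergence follows. For $0<s<\delta$, Lemma~\ref{lem:decay} gives
\[
\int_{r_i<|y-y_i|<s}|\varphi_i|^q\le C(\rho_i/r_i)^{n-q\theta}+Cs^{n-q\theta}.
\]
As $\varphi_i\to\varphi_\infty$ locally uniformly in $B_{4\delta}\setminus\{0\}$, we conclude that
\begin{equation}\label{eq:outer}
\int_{B_{3\delta}\setminus B_{r_i}(y_i)}|\varphi_i|^q\longrightarrow\int_{B_{3\delta}}|\varphi_\infty|^q<\eps_1 .
\end{equation}
Together with \eqref{eq:meas}, this identifies the total mass of $\mu$. If $\mu$ were supported at a point $z$, then by \eqref{eq:outer} the mass of $\varphi_i$ in $B_{3\delta}\setminus B_{\rho_i/2}(y_i+\rho_iz)$ would be less than $\eps_1$. This contradicts the minimality of $\rho_i$. Thus $M\ne0$.

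Apply Subsection~\ref{sub:alt} to $\Phi_i$. It shows that $\mu$ is the sum of $|\Phi|^qdz$, where $D\Phi=H(p)f(\Phi)$ on $\R^n$, and finitely many atoms. Each nonzero summand has mass at least $E_0H(p)^{-n}$. If $\nu(p)<2$ there is only one summand, and it cannot be an atom. Then $\mu$ is not supported in a hyperplane, so $M>0$. If $\nu(p)=1$, then $H(p)^m\Phi$ is a ground state, and $\mu$ is radial about $\bar z$.
\end{proof}

\section{Proofs of Theorems \ref{thm:obs} and \ref{thm:comp}}\label{sec:obs}

\begin{proof}[\bfseries Proof of Theorem \ref{thm:obs}]
Let $p\in S$, and apply \eqref{eq:poh} to $\varphi_i$ on $B_s$ with $X=e_j$. As $i\to\infty$, the boundary term tends to that of $\varphi_\infty\in C^1$, which is $O(s^{n-1})$. Letting $s\to0$ and using \eqref{eq:meas} gives $\nabla H(p)=0$.

Now take $p$, $r_i$ and $M$ as in Proposition~\ref{prop:mu}, and set $A=\nabla^2H(0)$. It remains to prove that $\tr(MA)=0$. Let $b_i$ be the barycenter of $|\varphi_i|^qdy$ on $B_{r_i}(y_i)$. Then
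\begin{align*}
P_i:=\int_{B_{r_i}(y_i)}\langle y-b_i,\nabla H_i(y)\rangle|\varphi_i|^q
&=\int_{B_{r_i}(y_i)}\langle y-b_i,\nabla H_i(y)-\nabla H_i(b_i)\rangle|\varphi_i|^q\\
&=\rho_i^2\big(\tr(MA)+o(1)\big),
\end{align*}
because $\nabla^2H_i\to A$ uniformly on $B_{r_i}(y_i)$ and the moments of $\mu_i$ converge. We show that $P_i=o(\rho_i^2)$.

On $\partial B_{r_i}(y_i)$, \eqref{eq:decay} and the gradient estimate give $|\varphi_i|+r_i|\nabla\varphi_i|\le Cr_i^{-m}(\rho_i/r_i)^{m-\theta}$. Hence \eqref{eq:poh} with $X=y-b_i$ yields
\[
|P_i|\le C(\rho_i/r_i)^{2m-2\theta}.
\]
In case (i), $m\ge5/2$ and $r_i=\rho_i^{1/2}$, so $P_i=O(\rho_i^{2.4})$. In case (ii) with $n\ge4$, we have $m\ge3/2$ and $r_i=\rho_i^{0.1}$, so $P_i=O(\rho_i^{2.5})$.

Finally, let $\psi_\infty=0$ and $S=\{p\}$. For fixed $i$, the boundary term of \eqref{eq:poh} on $\partial B_R$ is $O(R^{1-n})$. Thus the integrand in the definition of $P_i$ has integral zero over $\R^n$. The function $|y-b_i||\nabla H_i(y)|$ is uniformly bounded on $\R^n$, and \eqref{eq:decay} holds for all $|y|\ge2\rho_i$. Therefore
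\[
|P_i|\le C\int_{|y-y_i|>r_i}|\varphi_i|^q\le C(\rho_i/r_i)^{n-q\theta}=O(\rho_i^{2.4}).\qedhere
\]
\end{proof}

\begin{proof}[\bfseries Proof of Theorem \ref{thm:comp}]
If the theorem fails, there is an admissible sequence with $S\ne\varnothing$ and limiting mass at most $\Lambda$. Every nonzero term on the right of \eqref{eq:meas} has mass at least $E_0H_{\max}^{-n}$. So if $n\le5$, then $\psi_\infty=0$ and $S$ is a single point. In all dimensions, Theorem~\ref{thm:obs} now gives a critical point $p$ with property (P), and
\[
1\le\nu(p)\le\Lambda H(p)^n/E_0 .
\]
This excludes (d). In case (c), $M$ is a multiple of the identity. In case (b), $M$ is positive definite. In each of the cases (a), (b), (c) we get $\tr(M\Hess H(p))\ne0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:LS}
Multiplying spinors by a constant, we may assume that $H(p)=1$. We work in the chart at $p$, in the real Hilbert space $\dot H^{1/2}(\R^n)$ with norm $\|\varphi\|=\||D|^{1/2}\varphi\|_2$, and set
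\[
J_K(\varphi)=\frac12\int(D\varphi,\varphi)-\frac1q\int K|\varphi|^q .
\]

\subsection{Finite-dimensional reduction}
Let $\lambda\to0^+$. If $k=1$, set $p_1=0$. If $k=2$, so that $n\ge4$, fix a unit vector $e$ and set
\[
d=\lambda^{1-1/m},\qquad p_1=-\tfrac d2e,\qquad p_2=\tfrac d2e .
\]
Then $d\to0$ and $(\lambda/d)^m=\lambda$. The parameter space is $\mathcal Z=(\R^n\times(0,\infty)\times\Sigma_1)^k$.

\begin{lem}\label{lem:LS}
Let $K=K_\lambda$ be uniformly bounded continuous functions such that $|K-1|\le C\min_j|y-p_j|^2$ and $\lambda^{-2}(K(p_j+\lambda z)-1)\to P(z)$ pointwise for each $j$. Define on $\mathcal Z$
\[
F=\frac1q\sum_{j=1}^k\int P\,|U_{\xi_j,s_j,\gamma_j}|^q+c_1(s_1s_2)^m(\gamma_1,e\cdot\gamma_2),
\]
where $c_1=c_1(n)>0$ is determined in the proof and the last term is omitted if $k=1$. Suppose that $F$ has a compact nondegenerate critical manifold. Then, for small $\lambda$, $J_K$ has a critical point $W+w$ with $\|w\|\to0$, where
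\[
W=\sum_{j=1}^kU_j,\qquad U_j=U_{p_j+\lambda\xi_j,\lambda s_j,\gamma_j},
\]
and the parameters stay in a compact subset of $\mathcal Z$.
\end{lem}

\begin{proof}
All estimates are uniform on compact subsets of $\mathcal Z$. Let $\partial$ denote a derivative in a local coordinate of $\mathcal Z$. Then $|\partial U_j|\le C|U_j|$ and $\|\partial^2U_j\|\le C$. The spinors $\partial W$ span a space $T$, and their Gram matrix is uniformly nondegenerate.

\emph{Step 1: errors.} If $k=1$, set $\Omega_1=\R^n$ and omit all terms involving two bubbles. If $k=2$, set $\Omega_j=B_{cd}(p_j)$, with $c>0$ so small that $|U_l|\le\frac12|U_j|$ on $\Omega_j$ for $l\ne j$. On $\Omega_j$ we have $|U_l|\le C\lambda^md^{-2m}$, and everywhere $|U_j|\le C\lambda^m|y-p_j|^{-2m}$. Since $2q'<n$ for $n\ge4$, integration gives
\begin{equation}\label{eq:int}
\begin{gathered}
\|U_j\|_{L^q(\R^n\setminus\Omega_j)}\le C(\lambda/d)^m=C\lambda,\qquad
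\int_{\Omega_j}|U_j||U_l|^{q-1}\le C(\lambda/d)^n=o(\lambda^2),\\
\big\||U_j|^{q-2}U_l\big\|_{L^{q'}(\Omega_j)}\le C(\lambda/d)^{m+1}=o(\lambda).
\end{gathered}
\end{equation}
Also $|K-1|\le C|y-p_j|^{3/2}$, so $\|(K-1)|U_j|^{q-1}\|_{q'}\le C\lambda^{3/2}$ for $n\ge3$. Both $f(W)-\sum f(U_j)$ and its derivatives $\partial$ are bounded by $C|U_j|^{q-2}|U_l|$ on $\Omega_j$, and by $C\sum|U_j|^{q-1}$ elsewhere. Hence
\begin{equation}\label{eq:err}
\|J_K'(W)\|+\|J_K''(W)\partial W\|=o(\lambda).
\end{equation}

\emph{Step 2: reduction.} The form $J_K''(W)$ is uniformly invertible on $T^\perp$. Otherwise, by \eqref{eq:err}, there are unit vectors $v_\lambda\perp T$ with $J_K''(W)v_\lambda\to0$. After rescaling by $\lambda$ about $p_j$, any weak limit of $v_\lambda$ lies in the kernel of the linearization at a ground state. By nondegeneracy it is also orthogonal to that kernel, so it is zero. Multiplication by $|U_\gamma|^{q-2}\in L^n$ is compact from $\dot H^{1/2}$ to $L^{q'}$. Therefore $f'(W)v_\lambda\to0$ in $L^{q'}$. Thus $Dv_\lambda\to0$ in $\dot H^{-1/2}$, contradicting $\|v_\lambda\|=1$.

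Since $J_K''$ is uniformly H\"older continuous, the implicit function theorem gives $w\in T^\perp$, of class $C^1$ in the parameters, with
\[
g:=\nabla J_K(W+w)\in T,\qquad\|w\|+\|g\|=o(\lambda).
\]
Differentiating the condition $w\perp T$ shows that the scalar product of $g$ with $\partial w$ is $O(\|g\|\|w\|)$. Consequently $g=0$ at each critical point of the reduced function $J_K(W+w)$.

The remainder $N=f(W+w)-f(W)-f'(W)w$ satisfies $|N|\le C\min\{|w|^{q-1},|W|^{q-3}|w|^2\}$. Using the second bound on $\Omega_j$ and the first elsewhere, we find
\[
\int|N||U_j|\le C\|w\|^2+C\lambda\|w\|^{q-1}=o(\lambda^2).
\]
Together with \eqref{eq:err}, these estimates give $J_K(W+w)=J_K(W)+o(\lambda^2)$ in $C^1_{\rm loc}(\mathcal Z)$.

\emph{Step 3: expansion.} Rescaling on each $\Omega_j$, dominated convergence and the integrability of $|z|^2|U_\gamma|^q$ give
\[
\lambda^{-2}\int(K-1)|W|^q\longrightarrow\sum_j\int P\,|U_{\xi_j,s_j,\gamma_j}|^q\quad\text{in }C^1_{\rm loc}(\mathcal Z).
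\]
For $k=2$, the equations $DU_j=f(U_j)$ imply
\[
J_1(W)=\frac{E_0}n-\int(f(U_1),U_2)-\frac1q\int R(U_1,U_2),
\]
where $R(a,b)=|a+b|^q-|a|^q-|b|^q-q(f(a),b)-q(f(b),a)$. For $|b|\le|a|$,
\[
|R|+|a||\nabla_aR|+|b||\nabla_bR|\le C|a||b|^{q-1}.
\]
By \eqref{eq:int}, the integral of $R$ is $o(\lambda^2)$ in $C^1_{\rm loc}(\mathcal Z)$. So is the integral of $(f(U_1),U_2)$ outside $\Omega_1$. On $\Omega_1$, the spinor $\lambda^{-m}d^{2m}U_2(p_1+\lambda z)$ converges boundedly to $n^ms_2^m\,e\cdot\gamma_2$, together with its parameter derivatives. Moreover, $\int f(U_{\xi,s,\gamma})=c_0s^m\gamma$ with $c_0=c_0(n)>0$. With $c_1=n^mc_0$, we conclude that
\[
\lambda^{-2}\Big(\frac{kE_0}{2n}-J_K(W+w)\Big)\longrightarrow F\quad\text{in }C^1_{\rm loc}(\mathcal Z).
\]

Every function $C^1$-close to $F$ has a critical point near a compact nondegenerate critical manifold of $F$; see \cite[Chapter I]{C}. Indeed, a pseudo-gradient flow would otherwise retract a Morse--Bott neighborhood onto its exit set, contrary to the Thom isomorphism with $\mathbb Z_2$ coefficients. This proves the lemma.
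\end{proof}

\subsection{Choice of the coefficients}
\begin{proof}[\bfseries Proof of Theorem \ref{thm:sharp}]
Let $A=\nabla^2H(0)$, fix a small $\eta>0$, and take $\chi\in C_c^\infty(B_{1/4})$ equal to $1$ near $0$.

(i) Choose an invertible traceless symmetric matrix $A'$ with $|A'-A|<\eta$. For a radial function $\chi_1\in C_c^\infty(\R^n\setminus\{0\})$, let $\Gamma(\xi,s)=\int\chi_1|U_{\xi,s,\gamma}|^q$. We choose $\chi_1$ to approximate the surface measure of the unit sphere. Then $\Gamma(0,s)$ is $C^2_{\rm loc}$-close to a positive multiple of $s^n(1+s^2)^{-n}$, so it has a nondegenerate local maximum $s_*$. Set
\[
K_\lambda=H+\tfrac12\chi(y)\langle(A'-A)y,y\rangle+\eta'\lambda^2\chi_1(y/\lambda).
\]
Since $\tr A'=0$, we have $qF=\frac12E_0\langle A'\xi,\xi\rangle+\eta'\Gamma(\xi,s)$. The function $\Gamma$ is even in $\xi$. For small $\eta'>0$, the set $\{(0,s_*)\}\times\Sigma_1$ is therefore a nondegenerate critical manifold, and $\|K_\lambda-H\|_{C^2}\le C\eta$.

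(ii) Take $e\in\ker A$. Choose an invertible symmetric matrix $A'$ with $\tr A'\ne0$ and $|A'-A|<\eta$. Set
\[
K_\lambda=H+\sum_{j=1}^2\chi\Big(\frac{y-p_j}d\Big)\Big(1+\tfrac12\langle A'(y-p_j),y-p_j\rangle-H\Big).
\]
Since $Ap_j=0$, the polynomial $1+\frac12\langle A(y-p_j),y-p_j\rangle$ is the Taylor polynomial of $H$ at $0$. Hence $\|K_\lambda-H\|_{C^2}\le C\eta+o(1)$. The assumptions on $K_\lambda$ in Lemma~\ref{lem:LS} hold with $P=\frac12\langle A'z,z\rangle$, and
\[
F=\sum_{j=1}^2\Big(\frac{E_0}{2q}\langle A'\xi_j,\xi_j\rangle+bs_j^2\Big)+c_1(s_1s_2)^m(\gamma_1,e\cdot\gamma_2),
\]
where $b$ is a positive multiple of $\tr A'$. This function has the compact critical manifold
\[
\xi_1=\xi_2=0,\qquad\gamma_1=-\operatorname{sgn}(b)\,e\cdot\gamma_2,\qquad s_1=s_2=\Big(\frac{2|b|}{c_1m}\Big)^{\frac1{2m-2}}.
\]
Its normal Hessian splits into three blocks. The $\xi$ block is invertible, and so is the $\gamma$ block. The $s$ block has eigenvalues $4b$ and $4b(1-m)$, both nonzero.

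In either case, Lemma~\ref{lem:LS} gives solutions whose mass converges to $kE_0\delta_p$ as $\lambda\to0$. The coefficient $K_\lambda$ equals $H$ near $-p$, so it is a $C^2$ function on $\Sn$. A diagonal sequence with $\eta\to0$ is admissible and has the required properties.
\end{proof}

\section{Proof of Theorem \ref{thm:saddle}}\label{sec:saddle}
Write $H_t=K_t^{1-q}$, where $K_t=1+\sum_{j=3}^na_jx_j^2-th$ and $h=1-x_{n+1}$. At a critical point, $\Hess H_t$ is a negative multiple of $\Hess K_t$. For small $t>0$, the critical points are $\pm p$ and, for each $j=3,\dots,n$, the two points with $x_{n+1}=t/(2a_j)$ and $x_j^2+x_{n+1}^2=1$. We have
\begin{equation}\label{eq:hessK}
\Hess K_t(\pm p)=2\operatorname{diag}(0,0,a_3,\dots,a_n)\mp tI .
\end{equation}
As $t\to0$, the other critical points tend to $\pm e_j$. These are nondegenerate critical points of $K_0$, with Laplacian $2\sum_la_l-2(n+1)a_j<0$. This proves the first assertion of the theorem.

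\subsection{Equivariant minimizers}
In the chart at $p$, write $y=(r\cos\vartheta,r\sin\vartheta,y'')$ with $y''\in\R^{n-2}$. \emph{Invariant} will mean invariant under the rotations $R_\alpha$ in $\vartheta$. Their fixed set in $\Sn$ is $\mathcal F=\{x_1=x_2=0\}$. For an integer $\ell\ge3$, the isometric circle action
\[
\eta\longmapsto e^{\ii(\ell+\frac12)\alpha}\exp(\tfrac\alpha2e_1\cdot e_2)\cdot\eta(R_{-\alpha}y)
\]
commutes with $D$. We call its fixed points \emph{equivariant}. They are the spinors
\[
e^{\ii\ell\vartheta}\eta_+(r,y'')+e^{\ii(\ell+1)\vartheta}\eta_-(r,y''),\qquad e_1\cdot e_2\cdot\eta_\pm=\mp\ii\eta_\pm .
\]
Let $L_\ell$ be the space of equivariant spinors in $L^{q'}(\R^n)$. With $G=D^{-1}:L^{q'}\to L^q$, set
\[
Q(\eta)=\int(\eta,G\eta),\qquad c=\inf\Big\{\int|\eta|^{q'}:\eta\in L_\ell,\ Q(\eta)=1\Big\}>0 .
\]
The constraint set is nonempty. Indeed, $G$ is injective, so $Q\not\equiv0$ on $L_\ell$, and the map $\eta\mapsto e_n\cdot\eta(y_1,\dots,y_{n-1},-y_n)$ preserves $L_\ell$ and reverses the sign of $Q$. Both $Q$ and the measure $|\eta|^{q'}$ are conformally invariant, and we also regard them as defined on $\Sn$.

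The next lemma is a version of Lions' concentration-compactness argument \cite{L}.

\begin{lem}\label{lem:cc}
Let $K>0$ be continuous and invariant on $\Sn$, and let $\beta>0$ satisfy $(c\min K/\beta)^n\ge\frac23$. Suppose that $\eta_i\in L_\ell$, $\limsup\int|\eta_i|^{q'}<\frac43c$, and
\begin{equation}\label{eq:PS}
K|\eta_i|^{q'-2}\eta_i-\beta G\eta_i\longrightarrow0\quad\text{in }L^q .
\end{equation}
Along a subsequence, either $\eta_i$ converges in $L^{q'}$, or $|\eta_i|^{q'}$ converges weakly to a measure supported at one point of $\mathcal F$.
\end{lem}

\begin{proof}
Work on $\Sn$, and let $\eta_i\rightharpoonup\eta$. By Rellich's theorem and \eqref{eq:PS}, we may assume that $G\eta_i\to G\eta$ and $\eta_i\to\eta$ almost everywhere. Then $K|\eta|^{q'-2}\eta=\beta G\eta$. Set $\zeta_i=\eta_i-\eta$ and let $|\zeta_i|^{q'}\rightharpoonup\omega$. The Brezis--Lieb lemma gives $|\eta_i|^{q'}\rightharpoonup|\eta|^{q'}+\omega$.

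For smooth $\chi$, the commutator $[G,\chi]=-G(\nabla\chi\,\cdot)G$ is compact from $L^{q'}$ to $L^q$. Testing \eqref{eq:PS} with $\chi^2\zeta_i$ therefore gives
\[
\int\chi^2K\,d\omega=\beta\lim Q(\chi\zeta_i)\le C\Big(\int|\chi|^{q'}d\omega\Big)^{1+\frac1n}.
\]
Thus $\omega(E)$ is bounded away from zero on the Borel sets where it is positive. So $\omega$ is a finite sum of atoms, and by invariance they lie in $\mathcal F$. For invariant $\chi$ we may take $C=\beta c^{-1-1/n}$. Hence each atom has mass at least $c(c\min K/\beta)^n\ge\frac23c$. If $\eta\ne0$, testing its equation with $\eta$ gives the same lower bound for $\int|\eta|^{q'}$. There is room for only one such contribution.
\end{proof}

\begin{lem}\label{lem:flat}
The infimum $c$ is attained at a spinor $\eta_*$ such that $|\eta_*|^{q'}$ has finite second moments and
\[
\int y_j^2|\eta_*|^{q'}\le\frac{n+1}{\ell(2\ell-3)}\int r^2|\eta_*|^{q'},\qquad j=3,\dots,n .
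\]
\end{lem}

\begin{proof}
Ekeland's principle gives a minimizing sequence satisfying \eqref{eq:PS} with $K=1$ and $\beta=c$. Here we use that the left side of \eqref{eq:PS} is equivariant, so its $L^q$ norm equals its norm as a functional on $L_\ell$. By dilations and translations in $y''$, we arrange that
\[
\int_{B_1}|\eta_i|^{q'}=\sup_{y''}\int_{B_1(0,0,y'')}|\eta_i|^{q'}=\frac c2 .
\]
This excludes concentration at any single point of $\mathcal F$, including the point at infinity. Lemma~\ref{lem:cc} gives a minimizer.

A positive multiple $\eta$ of it satisfies $\eta=f(\varphi)=D\varphi$, with $\varphi=G\eta$ and $|\eta|^{q'}=|\varphi|^q$. The corresponding $C^1$ solution on $\Sn$ vanishes on $\mathcal F$, by equivariance. As $-p\in\mathcal F$, it follows that $|\varphi|\le C(1+|y|)^{-n}$. This decay justifies the integrations below. Translate in $y''$ so that $\int y_j|\varphi|^q=0$ for $j\ge3$.

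The spinor $\eta$ maximizes $Q/\|\cdot\|_{q'}^2$ on $L_\ell$. Expanding this quotient to second order along $(1+sy_j)\eta$ gives
\[
Q(y_j\eta)\le(q'-1)\int y_j^2|\varphi|^q .
\]
The expansion is valid by dominated convergence, since $\big||1+s|^{q'}-1-q's\big|\le Cs^2$ on $\R$. On the other hand, $y_j\eta=D(y_j\varphi)-e_j\cdot\varphi$ and $(e_j\cdot\varphi,\varphi)=0$. Hence $Q(y_j\eta)=\int y_j^2|\varphi|^q+Q(e_j\cdot\varphi)$.

On equivariant $L^2$ spinors, $D^2=-\Delta\ge\ell^2r^{-2}$ as quadratic forms. Since the square root is operator monotone and inversion reverses order, $|D|^{-1}\le r/\ell$ there. The spinor $e_j\cdot\varphi$ is equivariant, and $2-q'=\frac2{n+1}$. Therefore
\begin{equation}\label{eq:var}
\frac2{n+1}\int y_j^2|\varphi|^q\le-Q(e_j\cdot\varphi)\le\frac1\ell\int r|\varphi|^2 .
\end{equation}
Finally, the vector field $Z=r\partial_\vartheta$ has length $r^2$, and
\[
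D(Z\cdot\varphi)+Z\cdot D\varphi=-2r\partial_\vartheta\varphi+3r\,e_1\cdot e_2\cdot\varphi .
\]
Pair this with $\ii\varphi$ and integrate by parts. Since $(\partial_\vartheta\varphi,\ii\varphi)\ge\ell|\varphi|^2$, we obtain
\[
(2\ell-3)\int r|\varphi|^2\le2\int r^2|\varphi|^q .
\]
Combining this with \eqref{eq:var} proves the lemma.
\end{proof}

\subsection{A penalized problem}
\begin{proof}[\bfseries Proof of Theorem \ref{thm:saddle}]
Fix $\kappa>0$ with $2\kappa<1-(2/3)^{1/n}$. We produce a blow-up sequence with limiting parameter in $(0,\kappa]$. In the chart at $p$,
\[
K_\kappa-1=4\sum_{j\ge3}a_jy_j^2-2\kappa|y|^2+o(|y|^2),\qquad|K_\kappa-1|\le C|y|^2 .
\]
By Lemma~\ref{lem:flat}, we can fix $\ell$ so large that the quadratic part has negative integral against $|\eta_*|^{q'}$. The minimizers $\eta^\lambda=\lambda^{-m-1}\eta_*(\cdot/\lambda)$ then satisfy
\begin{equation}\label{eq:test}
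\int K_\kappa|\eta^\lambda|^{q'}<c\quad\text{for small }\lambda,\qquad\int h|\eta^\lambda|^{q'}\to0\quad\text{as }\lambda\to0.
\end{equation}

Choose $\phi\in C^1(\R)$ with $\phi(s)=-s$ for $s\le1$, and with $|\phi'|\le1$ and $\phi(s)\ge s-4$ everywhere. For small $\sigma>0$, consider
\[
I_\sigma(\eta)=\int K_0|\eta|^{q'}+\kappa\sigma\,\phi\Big(\frac1\sigma\int h|\eta|^{q'}\Big),\qquad\eta\in L_\ell,\quad Q(\eta)=1 .
\]
We have $I_\sigma(\eta)\ge\int K_\kappa|\eta|^{q'}$, with equality if $\int h|\eta|^{q'}\le\sigma$. Thus $\inf I_\sigma<c$ by \eqref{eq:test}. Since $K_0\ge1$ and $\phi(s)\ge s-4$, the inequality $I_\sigma(\eta)<c$ implies
\begin{equation}\label{eq:conc}
\int h|\eta|^{q'}\le4\sigma,\qquad c\le\int|\eta|^{q'}\le c+4\kappa\sigma .
\end{equation}

Ekeland's principle gives a minimizing sequence satisfying \eqref{eq:PS} with $K=K_t$, where $t\in[-\kappa,\kappa]$ is a limit of the values of $-\kappa\phi'$. The multiplier is $\beta=\lim\int K_t|\eta_i|^{q'}=c+O(\sigma)$, by \eqref{eq:conc} and $|K_t-1|\le Ch$. As $K_t\ge1-2\kappa$, Lemma~\ref{lem:cc} applies for small $\sigma$.

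Suppose that the sequence concentrates at $x\in\mathcal F$. By \eqref{eq:conc}, $h(x)\le1$, and so $\sum a_jx_j^2\ge1-x_{n+1}^2\ge h(x)$. Then $K_\kappa(x)\ge1$ and $\inf I_\sigma\ge c$, a contradiction. Hence a minimizer $\eta_\sigma$ exists, and $K_t|\eta_\sigma|^{q'-2}\eta_\sigma=\beta G\eta_\sigma$. The spinor $\psi_\sigma=\beta^{m+1}G\eta_\sigma$ satisfies
\[
D_{g_0}\psi_\sigma=H_tf(\psi_\sigma),\qquad|\psi_\sigma|^q=\beta^nK_t^q|\eta_\sigma|^{q'},\qquad t=t(\sigma).
\]
By \eqref{eq:conc}, its mass converges to $c^{n+1}\delta_p$ as $\sigma\to0$. Along a subsequence $t(\sigma)\to t_*\le\kappa$. We obtain an admissible sequence for $H_{t_*}$ with $\psi_\infty=0$ and $S=\{p\}$.

It remains to show that $t_*>0$. Let $\mu$ and $M$ be as in Proposition~\ref{prop:mu}. The proof of Theorem~\ref{thm:obs} and \eqref{eq:hessK} give
\[
t_*\tr M=2\sum_{j\ge3}a_jM_{jj}\ge0 .
\]
If $t_*=0$, then $\mu$ is supported in a plane $\{z''=\text{const}\}$, so it consists of finitely many atoms. The distance from $y_i$ to the axis $\{r=0\}$ is $O(\rho_i)$. Otherwise $B_{\rho_i}(y_i)$, whose mass is bounded below, would have arbitrarily many disjoint rotated copies. Hence $\mu$ is invariant under rotations about some axis $\{(z_1,z_2)=\text{const}\}$, and its atoms lie on that axis. The axis meets the plane in one point, contradicting Proposition~\ref{prop:mu}.
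\end{proof}

\section{Proof of Theorem \ref{thm:low}}\label{sec:ode}
\subsection{The radial system}
Let $t=\log|y|$, $H=H(t)$, and $\varphi=|y|^{-m}\big(u(t)-v(t)\frac y{|y|}\big)\cdot\gamma$ with $\gamma\in\Sigma_1$. With $\varrho=(u^2+v^2)^{1/2}$ and $V=H\varrho^{1/m}$, equation \eqref{eq:flat} becomes
\[
\dot u=mu-Vv,\qquad\dot v=-mv+Vu .
\]
The mass is $|\mathbb S^{n-1}|\int\varrho^q\,dt$. The function $\mathcal E=\frac1qH\varrho^q-muv$ satisfies $q\dot{\mathcal E}=\dot H\varrho^q$. Solutions are global, since $|\dot\varrho|\le m\varrho$.

Assume that $H$ is smooth on $\Sn$, that $\frac12\le H\le2$, and that $H\to1$ and $e^{-2t}\dot H\to-a<0$ as $t\to-\infty$. We consider the solution that is regular at $y=0$, with $\varphi(0)=(n/\lambda)^m\gamma$. It is obtained by contraction from the Volterra equations in $|y|$, and depends continuously on $\lambda$ and $H$. As $\lambda\to0$, $\lambda^m\varphi(\lambda\,\cdot)\to U_\gamma$ locally uniformly.

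The constants below, including those in $\asymp$, depend only on $n$. The required smallness of $\lambda$ depends on $H$, but is uniform on the compact families that we use.

Let $\delta=\delta(n)>0$ be small. Since $v=e^tu$ for $U_\gamma$, we can fix $L=L(n)$ so that, at $t_0=\log\lambda+L$, we have $\varrho<\delta/10$ and $0<4u<v$. Given $T_*\in\{0,1\}$, let $T\le T_*$ be maximal with $\varrho\le\delta$ on $[t_0,T]$. Set
\[
\alpha=v(t_0)e^{mt_0}\asymp\lambda^m,\qquad\beta=u(T)e^{-mT},\qquad b(t)=\alpha e^{-mt}+|\beta|e^{mt}.
\]

\begin{lem}\label{lem:ode}
For small $\lambda$,
\begin{equation}\label{eq:pass}
|u-\beta e^{mt}|+|v-\alpha e^{-mt}|\le b/10\quad\text{on }[t_0,T].
\end{equation}
Let $t_1$ be the largest $t\in[t_0,T]$ with $2|\beta|e^{mt}\le\alpha e^{-mt}$. Then $-\mathcal E(t_1)\asymp a\lambda^2$, and one of the following holds:
\begin{enumerate}
\item[\rm(A)] $t_1=T=T_*$ and $a\le C\lambda^{2m-2}$;
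\item[\rm(B)] $t_1<T$ and $|\beta|\asymp a\lambda^{2-m}$; moreover $T=T_*$ if $a\lambda^{2-m}$ is sufficiently small.
\end{enumerate}
\end{lem}

\begin{proof}
By variation of constants, the left side of \eqref{eq:pass} is at most $\int_{t_0}^Te^{-m|t-\tau|}V\varrho\,d\tau$, where $V\le2\delta^{1/m}$. The function $\tilde b=\delta(e^{-m(t-t_0)/2}+e^{-m(T-t)/2})$ satisfies $\tilde b\ge b$ and $\int e^{-m|t-\tau|}\tilde b(\tau)\,d\tau\le C\tilde b(t)$. Taking the supremum of $\varrho/\tilde b$ gives $\varrho\le2\tilde b$, and hence $\int_{t_0}^TV\le C\delta^{1/m}$. Since $e^{-m|t-\tau|}b(\tau)\le b(t)$, the same argument now gives $\varrho\le2b$, and then \eqref{eq:pass}.

At $t_0$, \eqref{eq:pass} and $0<4u<v$ show that $t_1$ is well defined. On $(-\infty,t_1]$ we have $\varrho^q\le Ce^{-n|t-\log\lambda|}$. As $n>2$, dominated convergence yields
\[
-q\mathcal E(t_1)=(a+o(1))\int_{-\infty}^{t_1}e^{2t}\varrho^q\,dt\asymp a\lambda^2 .
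\]
If $t_1=T$, then $\varrho(T)\le2\alpha e^{-mT}<\delta$. So $T=T_*$, and $a\lambda^2\le C\varrho(T)^2\le C\lambda^{2m}$.

If $t_1<T$, the two terms of $b(t_1)$ are $\frac23b(t_1)$ and $\frac13b(t_1)$. By \eqref{eq:pass}, $|uv|\asymp\varrho^2\asymp\alpha|\beta|$ at $t_1$, while $\varrho^q\le\delta^{1/m}\varrho^2$. Thus $\alpha|\beta|\asymp|\mathcal E(t_1)|\asymp a\lambda^2$. Finally, $\varrho(T)\le\delta/5+C|\beta|$, which gives the last assertion.
\end{proof}

\subsection{Shooting}
\begin{proof}[\bfseries Proof of Theorem \ref{thm:low}]
\emph{The case $n=3$.} Here $m=1$. Take $T_*=0$ and the coefficients
\[
H^a=1-\frac a{2(a+4\sinh^2t)}=\frac12+\frac{2x_4^2}{a(1-x_4^2)+4x_4^2},\qquad a\in[a_-,a_+].
\]
For small $\lambda$ we have $T=0$, $u(0)=\beta$, and $|v(0)-\alpha|\le(\alpha+|\beta|)/10$.

If $a=a_+$ is large, (A) is impossible, and (B) gives $|\beta|>2\alpha$. Then $|u(0)|>|v(0)|$. If $a=a_-$ is small, (B) is impossible, since it would give $\alpha<2|\beta|\le Ca_-\lambda$. Then $2|\beta|\le\alpha$ and $|u(0)|<|v(0)|$. By continuity, $u(0)=\pm v(0)$ for some $a=a(\lambda)\in[a_-,a_+]$.

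Since $H^a$ is even in $t$, uniqueness gives $(u,v)(t)=\pm(v,u)(-t)$. By \eqref{eq:pass} and $\beta\to0$, the mass on each half-line tends to $E_0$. Along a subsequence $a(\lambda)\to a$, we obtain an admissible sequence that blows up at both poles, with mass tending to $2E_0$. The poles are nondegenerate maxima with $H^a=1$. All other critical points have $H^a=\frac12$. So every critical point satisfies (a) or (d) with $\Lambda=2E_0$, and yet the conclusion of Theorem~\ref{thm:comp} fails.

\emph{The cases $n=4,5$.} Here $1<m\le2$. Take $T_*=1$ and a smooth nonincreasing $\chi$ with $\chi=1$ for $t\le0$ and $\chi=0$ for $t\ge1$. Set
\[
H^s(t)=1-a\int_{-\infty}^t\chi(\tau)e^{2\tau}d\tau+as(1-\chi(t)),\qquad0\le s\le s_0 .
\]
We choose $s_0$ large first, then $a$ small, and finally $\lambda$ small. Then $\frac12\le H^s\le2$, and (B) holds with $T=1$. Moreover $t_1<0$, since $e^{2mt_1}=\alpha/(2|\beta|)\to0$. On $[t_1,1]$, \eqref{eq:pass} gives $\varrho\asymp|\beta|e^{mt}$. Hence
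\[
q\mathcal E(1)\ge a\big(-C\lambda^2+(C^{-1}s-C)|\beta|^q\big).
\]
Because $q(2-m)<2$, we have $\lambda^2=o(|\beta|^q)$. So $\mathcal E(1)>0$ for $s=s_0$. For $s=0$, the coefficient is nonincreasing and $\mathcal E(1)<0$. Therefore $\mathcal E(1)=0$ for some $s=s(\lambda)\in[0,s_0]$.

For $t\ge1$ the system is autonomous. Its zero level consists of the origin and two homoclinic orbits, which correspond to multiples of ground states. The mass on $[1,\infty)$ is thus at most $2^nE_0$. The mass on $(-\infty,1]$ is bounded by \eqref{eq:pass}. Along a subsequence $s(\lambda)\to s$, we obtain an admissible sequence for $H^s$. It blows up at $y=0$, a nondegenerate local maximum of $H^s$.
\end{proof}

\end{document}
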